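\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\C}{\mathbf C}
\newcommand{\Zb}{\overline{\Z}_p}\newcommand{\bI}{\mathbf I}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cK}{\mathcal K}
\newcommand{\bdf}{\boldsymbol f}\newcommand{\uQ}{\underline Q}
\newcommand{\ot}{\otimes}\newcommand{\om}{\omega}\newcommand{\up}{\upsilon}
\newcommand{\sg}{\sigma}\newcommand{\hf}{\tfrac12}
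\newcommand{\unb}{\mathrm{unb}}\newcommand{\bal}{\mathrm{bal}}
\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\St}{\mathrm{St}}\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\End}{End}
\newcommand{\mx}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Integral $p$-adic triple product $L$-functions]{Integral $p$-adic triple product $L$-functions for Hida families of arbitrary tame level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct three-variable $p$-adic triple product $L$-functions for Hida families of arbitrary tame conductors. They are integral, and their interpolation formulae contain no correction factor at the ramified primes. In the balanced range we treat every self-dual triple and every odd $p$. In the unbalanced range we assume that the local root numbers away from $p$ are $+1$. No hypothesis is made on the residual representations. This removes the square-free hypothesis from the theorems of Hsieh, as well as the extra factor in his formulae.
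\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The purpose of this paper is to construct integral $p$-adic triple product $L$-functions, with exactly the interpolation formulae predicted by Coates and Perrin-Riou \cite{CPR}, for Hida families of any tame level. Let $p$ be an odd prime and fix an isomorphism $\overline\Q_p\simeq\C$. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, and let $\bI$ be a normal domain finite flat over $\Lambda=\cO[[1+p\Z_p]]$. Put $\cR=\bI\widehat\ot_\cO\bI\widehat\ot_\cO\bI$. Let
\[(\bdf_1,\bdf_2,\bdf_3)\]
be primitive cuspidal Hida families over $\bI$, with tame conductors $N_i$ and branch characters $\psi_i$. Hsieh \cite{Hs} constructed the $p$-adic $L$-functions of this triple when $\gcd(N_1,N_2,N_3)$ is square-free, under further hypotheses and up to an extra factor at certain supercuspidal primes. We recall the terms of the interpolation formulae before stating our results.

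\subsection{Triple product $L$-functions}
Let $\boldsymbol\om$ be the Teichm\"uller character. For $z\in\Z_p^\times$ let $[z]\in\Lambda$ be the group element attached to $\langle z\rangle=z\boldsymbol\om(z)^{-1}$. An arithmetic point is an $\cO$-algebra map $Q:\bI\to\overline\Q_p$ with $Q([z])=\langle z\rangle^k\epsilon(\langle z\rangle)$, where $k\ge2$ and $\epsilon$ has finite order. The specialization of $\bdf_i$ at a point $Q_i$ generates a unitary cuspidal representation $\pi_i$ of weight $k_i$ and central character $\om_i=\psi_i\boldsymbol\om^{2-k_i}\epsilon_i$. Here a Dirichlet character is viewed as the Hecke character with the same values on uniformizers at unramified primes. We assume throughout that
\begin{equation}\tag{ev}\psi_1\psi_2\psi_3=\psi_0^2\quad\text{for a fixed Dirichlet character }\psi_0 .\end{equation}
In \cite{Hs}, $\psi_0$ is a power of $\boldsymbol\om$. For $\uQ=(Q_1,Q_2,Q_3)$ with $k_1+k_2+k_3$ even, put
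\[r=\tfrac{k_1+k_2+k_3}2-3,\qquad\mu=\psi_0^{-1}\boldsymbol\om^{r}(\epsilon_1\epsilon_2\epsilon_3)^{-1/2},\qquad\Pi=(\pi_1\ot\mu)\times\pi_2\times\pi_3 .\]
Then $\mu^2\om_1\om_2\om_3=1$. Let $L(s,\Pi)$ be the complete triple product $L$-function. In the notation of \cite{Hs}, $L(\hf,\Pi)=\Gamma_{\mathbf V^\dagger_{\uQ}}(0)L(\mathbf V^\dagger_{\uQ},0)$.

We call $\uQ$ \emph{unbalanced} if $k_1\ge k_2+k_3$, and \emph{balanced} if $k_1+k_2+k_3>2k_i$ for all $i$. The archimedean root number is $+1$ in the first case and $-1$ in the second. The set $\Sigma^-$ of primes $\ell\ne p$ with $\varepsilon(\hf,\Pi_\ell)=-1$ does not depend on $\uQ$.

\subsection{The modified Euler factors at $p$}
Let $\alpha_i$ be the $U_p$-eigenvalue of $\bdf_i$. The representation $\pi_{i,p}$ is the generic quotient of $\Ind(\up_i,\chi_i)$, where $\chi_i$ is unramified and $\chi_i(p)=\alpha_ip^{(1-k_i)/2}$. Write $\gamma(\,\cdot\,)$ for the local $\gamma$-factor at $s=\hf$, and define
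\begin{align*}
\cE^{\unb}&=\bigl(L(\hf,\Pi_p)\,\gamma(\pi_{2,p}\times\pi_{3,p}\ot\chi_1\mu_p)\bigr)^{-1},\\
\cE^{\bal}&=\bigl(L(\hf,\Pi_p)\,\gamma(\chi_1\chi_2\chi_3\mu_p)\gamma(\up_1\chi_2\chi_3\mu_p)\gamma(\chi_1\up_2\chi_3\mu_p)\gamma(\chi_1\chi_2\up_3\mu_p)\bigr)^{-1}.
\end{align*}
These are the Coates--Perrin-Riou factors $\cE_p(\mathrm{Fil}^+_\bullet\mathbf V^\dagger_{\uQ})$ of \cite[\S1.3]{Hs}.

\subsection{Congruence ideals and periods}
Twisting $\bdf_i$ by a Dirichlet character of conductor prime to $p$, and adjusting $\psi_0$, changes neither $L(s,\Pi)$ nor $\cE^\bullet$. So we may and do assume that \emph{each $\bdf_i$ has minimal tame conductor among its twists}. This is why we allow any $\psi_0$ in (ev).

Let $\mathbf T_i$ be the ordinary cuspidal Hecke algebra over $\bI$ of tame level $N_i$ and character $\psi_i$. The congruence ideal $C(\bdf_i)\subset\bI$ is the image, under the eigenvalue map $\mathbf T_i\to\bI$, of the annihilator of the kernel of that map. Fix \emph{any} non-zero $\eta_i\in C(\bdf_i)$. Let $\|f_i^\circ\|^2$ be the Petersson norm, on $\Gamma_0$ of its level, of the newform of $\pi_i$. Put
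\[\cE(\pi_i,\Ad)=\begin{cases}(1-\up_i\chi_i^{-1}(p))(1-\up_i\chi_i^{-1}(p)p^{-1})&\text{if $\pi_{i,p}$ is unramified},\\-1&\text{if $\pi_{i,p}$ is special},\\\varepsilon(1,\up_i\chi_i^{-1})&\text{otherwise},\end{cases}\]
and define the period $\Omega_i$ by
\[\Omega_i^{-1}=\frac{\eta_i(Q_i)}{(-2\sqrt{-1})^{k_i+1}\,\|f_i^\circ\|^2\,\cE(\pi_i,\Ad)} .\]

Suppose that $\bdf_i$ satisfies the hypothesis (CR) of \cite{Hs}: its residual representation is absolutely irreducible and $p$-distinguished. Then $C(\bdf_i)$ is principal, and a generator gives Hida's canonical period \cite[Definition 3.12]{Hs}. This period changes only by a unit of $\bI$ under twisting \cite[Proposition 7.5]{Hs}. Hence, under (CR), the theorems below hold with the canonical periods of the given families, minimal or not.

\subsection{Statement of the main results}
\begin{thmA}
Suppose that $\Sigma^-=\emptyset$. After a finite extension of $\cO$ and $\bI$, there exists $\cL^{\unb}\in\cR$ such that for every unbalanced $\uQ$,
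\[\cL^{\unb}(\uQ)^2=\frac{L(\hf,\Pi)}{(\sqrt{-1})^{2k_1}\,\Omega_1^2}\cdot\cE^{\unb}.\]
\end{thmA}

\begin{thmA}
After a finite extension of $\cO$ and $\bI$, there exists $\cL^{\bal}\in\cR$ such that for every balanced $\uQ$,
\[\cL^{\bal}(\uQ)^2=\frac{L(\hf,\Pi)}{(\sqrt{-1})^{k_1+k_2+k_3-1}\,\Omega_1\Omega_2\Omega_3}\cdot\cE^{\bal}.\]
\end{thmA}

The squares of these elements are unique and require only an extension of the constants (\S\ref{S:final}). Compared with Theorems A and B of \cite{Hs}, the changes are as follows.
\begin{enumerate}
\item The tame conductors are arbitrary. In \cite{Hs} their greatest common divisor is square-free.
\item The formulae of \cite{Hs} contain a factor $\prod_{\ell\in\Sigma_{\rm exc}}(1+\ell^{-1})^2$, which is left unexplained in \cite[Remark 7.2]{Hs}. It is absent here.
\item Theorem B allows $p=3$ and any ramification at $\Sigma^-$. In \cite{Hs}, $p>3$ and each $\ell\in\Sigma^-$ divides the conductors exactly once.
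\item There is no condition on the residual representations.
\end{enumerate}
Theorem B also holds with the sharper quaternionic periods used in \cite[Theorem 7.1]{Hs}; see Remark \ref{R:Gross}. The factor in (2) is not a unit when some $\ell\in\Sigma_{\rm exc}$ is $-1$ modulo $p$, so its removal is a divisibility statement.

\begin{cor}\label{C:div}
Under the hypotheses of \cite[Theorem A]{Hs}, the square of the $p$-adic $L$-function constructed there is divisible by $\prod_{\ell\in\Sigma_{\rm exc}}(1+\ell)^2$ in $\cR$, after an extension of the constants.
\end{cor}

The unbalanced construction goes back to Harris--Tilouine \cite{HT} and Darmon--Rotger \cite{DR}, and the balanced one to Greenberg--Seveso \cite{GS}. Among later works, Fukunaga \cite{Fu} allows more general non-dominant families, and Hsieh--Yamana \cite{HY} add the cyclotomic variable at square-free level. Dall'Ava and Horawa \cite{DH} allow conductor exponent two at $\Sigma^-$. They work over an affinoid in weight space and leave an integral construction as a question. Cai and Fan \cite{CF} study the meromorphic variation of local periods in families. The difficulty of finding test vectors for three supercuspidal representations is discussed in \cite[\S1]{CFJ}.

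One case is not settled here. If $\#\Sigma^-$ is odd, all unbalanced central values vanish. If $\Sigma^-$ is non-empty of even cardinality, the unbalanced periods live on a Shimura curve (cf.\ \cite{BM}). An integral formula with the period $\Omega_1^2$ would then need a comparison, in families, of Petersson norms under the Jacquet--Langlands correspondence. We do not prove such a comparison.

\subsection{An outline of the proof}
As in \cite{Hs}, we interpolate trilinear periods and apply Ichino's formula \cite{Ic}. The computations at $p$ and $\infty$ are those of \cite{Hs}. The difference lies at the primes $\ell\neq p$. In place of a product of translated newforms, we use an integral vector of the triple tensor product that is fixed by the diagonal maximal compact subgroup $K_\ell$. It is in general not a pure tensor.

Globally, such a vector behaves like a form of level one. Its period can be divided by $\vol(K_\ell)$, which is $\ell^2-1$ up to a unit at a split prime, without leaving $\cR$. In \S\ref{S:unb} we prove this with a partition of unity on the ordinary locus. In \S\ref{S:bal} we prove the balanced analogue. There we obtain integral Jacquet--Langlands lifts from the kernel function of a Hecke operator, so that no freeness theorem is needed.

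Locally, we show that the vector can always be chosen so that Ichino's integral takes the same form as at an unramified prime (Theorem \ref{T:local}). This replaces \cite[\S6]{Hs}, which we do not use. The $p$-adic integrals are recalled in \S\ref{S:p}, and the proofs are completed in \S\ref{S:final}.

\subsection*{Notation}
Let $S$ be a non-empty finite set of primes different from $p$, containing the prime factors of $N_1N_2N_3$ and of the tame conductor of $\psi_0$. A subscript $S$ denotes a product over $S$. A superscript $Sp$ removes the factors at $S$ and $p$. Over $\Q_v$ we put
\[a(y)=\mx y001,\quad n(x)=\mx1x01,\quad\bar n(x)=\mx10x1,\quad w_n=\mx01{-v^n}0,\quad w=w_0 .\]
We put $\cJ=a(-1)\in\GL_2(\mathbf R)$ and write $\boldsymbol\psi$ for the standard additive character. Groups act on functions by right translation. The groups $K_0(v^n)$, $K_1(v^n)$ and $K(v^n)$ are the usual congruence subgroups of $\GL_2(\Z_v)$. Numbering in \cite{Hs} refers to the arXiv version.

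\section{Automorphic forms and families of local representations}

\subsection{Iwasawa functions}
We freely enlarge $\cO$ and replace $\bI$ by its normalization in a finite extension of its fraction field. A function on a set of arithmetic points is an \emph{Iwasawa function} if, after such an extension, it is given by an element of $\bI$ or of $\cR$. ``Constant'' means independent of the arithmetic point. We write $x\sim y$ if $x$ is $y$ times an Iwasawa unit. Since $p$ is odd, every Iwasawa unit is a square. Since $\cR$ is compact, a pointwise limit of elements of one fixed $\cR$ is given by an element of $\cR$, namely by any limit point of the sequence. The same holds for $\bI$.

\subsection{Measures and Petersson norms}
Let $D$ be $M_2(\Q)$ or a definite quaternion algebra, with reduced norm $\nu$. Put $G_v=D_v^\times$. Let $Z$ be its centre and $K_v$ the unit group of a maximal order. Volumes of subgroups are taken in $G_v/Z$. For finite $v\notin S\cup\{p\}$ we take $\vol(K_v)=1$. For $v\in S\cup\{p\}$ we take
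\[\vol(K_v)=1-v^{-2}\quad(D_v\text{ split}),\qquad\vol(K_v)=(v+1)v^{-2}\quad(D_v\text{ non-split}).\]
Then open pro-$v$ subgroups have volume a power of $v$. On $\mathrm{PGL}_2(\mathbf R)$ we use the measure of \cite[\S2.4]{Hs}. For cusp forms with central character $\om$ put
\[\langle\varphi,\varphi'\rangle=\int\varphi(x)\varphi'(x)\om^{-1}(\det x)\,dx .\]

On the Whittaker model of a tempered representation of $\GL_2(\Q_v)$ with central character $\om$ we use the form
\[(W,W')=\int W(a(y))W'(a(-y))\om^{-1}(-y)\,\frac{dy}{|y|}.\]
It satisfies $(gW,gW')=\om(\det g)(W,W')$. The twist $W\mapsto W\ot\beta$ multiplies it by $\beta(-1)$. Let $W_v$ be the normalized newform, of conductor $v^c$. Let $W_v^*$ be the newform of the contragredient, twisted by $\om$. Then $w_cW_v$ equals $W_v^*$ up to a sign and an $\varepsilon$-factor. Put
\[n_v=(W_v,W_v^*)/\vol(K_0(v^c)).\]
For a generic quotient of $\Ind(\up,\chi)$, let $W_\chi$ be the vector with Kirillov function $\chi|\cdot|^{1/2}1_{\Z_v}$. It is the Jacquet integral of the section supported on $Bw\,n(\Z_v)$ with value $1$ on $w\,n(\Z_v)$.

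Let $\pi$ be one of the $\pi_i$, and drop the index. Let $\varphi,\varphi'\in\pi$ be holomorphic, with normalized Whittaker newforms outside $Sp$ and components $u_v,u'_v$ at $Sp$. Waldspurger's formula \cite[Proposition 2.7]{Hs} reads
\begin{equation}\label{E:Wald}
\langle\cJ\varphi,\varphi'\rangle=2^{-k}L^{Sp}(1,\pi,\Ad)\prod_{v\in S\cup\{p\}}(u_v,u'_v).
\end{equation}
The ordinary vector at $p$ is $W_\chi$. For $n\ge\max\{1,c(\pi_p)\}$, the local functional equation gives (cf.\ \cite[Lemma 2.8]{Hs})
\begin{equation}\label{E:ord}
(W_\chi,w_nW_\chi)=\alpha^np^{-nk/2}\gamma_\pi,\qquad\gamma_\pi=\gamma(0,\up\chi^{-1})\ne0 .
\end{equation}
A different sign convention would multiply $\gamma_\pi$ by $\om_p(-1)$. This would not affect our results, in which only $\gamma_{\pi_1}^2$ and $\gamma_{\pi_1}\gamma_{\pi_2}\gamma_{\pi_3}$ enter. The operator $U_p$ is self-adjoint for $(\,\cdot\,,w_n\,\cdot\,)$ on $K_1(p^n)$-invariants.

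In the three cases defining $\cE(\pi,\Ad)$, the norm $(W_p,W_p^*)$ equals $(1+p^{-1})L(1,\chi/\up)L(1,\up/\chi)$, $(1+p^{-1})^{-1}$ and $1$ respectively. In each case $n_p\,\cE(\pi,\Ad)=\zeta_p(1)\gamma_\pi$. Hence \eqref{E:Wald} yields
\begin{equation}\label{E:norm}
\|f^\circ\|^2\cE(\pi,\Ad)=2^{-k}L^{Sp}(1,\pi,\Ad)\,\zeta_p(1)\gamma_\pi\,n_S .
\end{equation}

Finally, choose $t\in\mathbf T$ that annihilates the kernel of the eigenvalue map and has eigenvalue $\eta$. Let $e=\lim U_p^{j!}$. By Hida's control theorem \cite[Ch.~7]{H1} and newform theory, $te$ acts on cusp forms of weight $k$, level $Np^n$ and character $\om$ as $\eta(Q)$ times the Hecke projector onto $\bdf_Q$.

\subsection{Lattices in the local components}
Let $\ell\in S$. Let $\lambda$ be the unramified character with $\lambda(\ell)=\ell^{k/2}Q([\ell]^{-1/2})$, which has finite order. Put $\sg=\pi_\ell\ot\lambda$. We identify the spaces of $\sg$ and $\pi_\ell$; this preserves the form and the vectors $W_\ell$, $W_\ell^*$.

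By the rigidity of automorphic types \cite[\S3.2]{Hs}, $\sg$ is tempered with constant central character. It is either a constant discrete series, or a principal series $\Ind(\up,\chi)$ for smooth characters $\up,\chi$ with values in $\bI^\times$. Its parameter is thus a sum of constant representations twisted by unramified characters with unit values. So the $\varepsilon$-factors of such families, and of their tensor products, are Iwasawa units.

When $D_\ell$ is split, let $\cM(\sg)$ be the module over the Iwasawa functions generated by the $G_\ell$-translates of $W_\ell$ in $\sg$. It is also generated by the translates of $W_\ell^*$.

\begin{lm}\label{L:lattice}
\begin{enumerate}
\item $\cM(\sg)$ contains all Kirillov functions in $C_c^\infty(\Q_\ell^\times,\Zb)$. It contains $W_\chi$ and $W_\up$ if $\sg$ is a principal series, and $W_\chi$ if $\sg$ is special.
\item If $\sg$ is supercuspidal, then $C_c^\infty(\Q_\ell^\times,\Zb)$ is $G_\ell$-stable, and every non-zero finitely generated $\Zb[G_\ell]$-submodule of $\sg$ is a scalar multiple of it.
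\item For $u\in\cM(\sg)$ and $g\in G_\ell$, the values $u(a(y)g)$, $y\in\Q_\ell^\times$, lie in a single finite extension of $\bI$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) A polynomial in $a(\ell^{-1})$, given by the Euler factor, takes $W_\ell$ to $1_{\Z_\ell^\times}$. The element $n(x)$ multiplies Kirillov functions by $\boldsymbol\psi(xy)$. So a finite Fourier sum with coefficients in $\Zb$ cuts a Kirillov function down to any small coset $y_0(1+\ell^n\Z_\ell)$. This gives the first claim. If $\sg$ is unramified, $W_\chi$ and $W_\up$ are the two stabilizations of $W_\ell$. If $\sg$ is a ramified principal series, they are $W_\ell$ and $W_\ell^*$ in some order, by minimality. If $\sg$ is special, $W_\chi=W_\ell$.

(2) This is due to Vign\'eras \cite{Vi}. The Whittaker functions of the generators have compact support modulo the centre and $n(\Q_\ell)$. So they take finitely many values up to roots of unity. Let $c$ be one of largest $p$-adic absolute value. The submodule is contained in $c\,C_c^\infty(\Q_\ell^\times,\Zb)$. It contains a function taking the value $c$, so equality holds by the argument of (1).

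(3) It suffices to treat $W_\ell$. The supercuspidal case follows from (2). If $\sg$ is unramified or special, use the Iwasawa decomposition, the Kirillov function of $W_\ell$, and in the special case the fact that $W_\ell$ is an eigenvector of $w_1$. Otherwise $W_\ell$ is the Jacquet integral of an $\bI$-valued section. Its values are then finite sums involving values of the section, powers of $\ell$, and roots of unity of order bounded in terms of $g$.
\end{proof}

\subsection{Supercuspidal representations}\label{SS:types}
Let $E$ be the unramified quadratic extension of $\Q_\ell$, and put $\Delta=E^\times/\Q_\ell^\times(1+\ell\cO_E)$, a cyclic group of order $\ell+1$. A supercuspidal $\sg$ is of \emph{type 1} if its parameter is $\Ind_E\theta$ for a character $\theta$, and of \emph{type 2} otherwise. In type 1, let $c(\theta/\bar\theta)\geq 1$ be the conductor exponent of $\theta/\bar\theta$. Let $\sg^D$ be the transfer of $\sg$ to the division algebra, and let $U^1$ be the group of principal units of that algebra. We use the following facts \cite[\S\S15, 19, 20, 34, 54, 56]{BH}.
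\begin{enumerate}
\item[(T1)] We have $\sg=\cInd_J\tau$, where $J=ZK_\ell$ in type 1 and $J$ is the normalizer of $K_0(\ell)$ in type 2. The subspace $\tau$ is canonical and is compatible with twists and contragredients. Its dimension is $\ell-1$ times a power of $\ell$.
\item[(T2)] In type 2, $\dim\sg^D$ is $\ell+1$ times a power of $\ell$. In type 1, $\sg^D=\Ind_{ZK_\ell}\tau^D=\tau^D\oplus\bar\tau^D$, where $\tau^D$ is irreducible on $U^1$ and $ZK_\ell/ZU^1=\Delta$. If $c(\theta/\bar\theta)=1$, then $\tau^D$ is a character and $\tau^D/\bar\tau^D=(\theta/\bar\theta)^{\pm1}$. Otherwise $\tau^D\not\simeq\bar\tau^D$ on $U^1$.
\item[(T3)] Suppose $c(\theta/\bar\theta)\ge2$. Then also $\sg=\cInd_{J'}\tau'$, where $J'\subset ZK_\ell$ has an open normal pro-$\ell$ subgroup $J^1$ with $J'/ZJ^1=\Delta$. Twisting $\tau'$, or $\tau^D$, by a character $\vartheta$ of $\Delta$ replaces $\theta$ by $\theta\vartheta^{\pm1}$.
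\end{enumerate}

Suppose now that $D_\ell$ is non-split and $\sg$ is a discrete series. Fix a constant non-degenerate form on $\sg^D$ with $(gu,gu')=\om(\nu g)(u,u')$, where $\om$ is the central character of $\sg$. If $\sg$ is special, let $\cM(\sg)$ be generated by a vector $u_0$ with $(u_0,u_0)=\zeta_\ell(1)$, and put $\mathbf e_\ell=u_0\ot u_0$. If $\sg$ is supercuspidal, let $\mathbf e_\ell=\sum u_j\ot u_j'$ for dual bases of $\sg^D$, and let $\cM(\sg)$ be generated by the lattice in the next lemma.

\begin{lm}\label{L:Dlattice}
There is a self-dual $G_\ell$-stable $\Zb$-lattice in $\sg^D$, induced from a lattice in $\tau^D$ in type 1. It has a basis of vectors $u$ with $u\ot u\in\Zb[G_\ell\times1]\,\mathbf e_\ell$.
\end{lm}
\begin{proof}
In type 1, stable lattices in $\tau^D$ are homothetic, because $\tau^D$ is irreducible on a pro-$\ell$ group. So an induced lattice is homothetic to its dual and can be scaled to be self-dual. Call $\sg$ exceptional if it is of type 1 and $\theta/\bar\theta$ has $p$-power order.

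Suppose $\sg$ is not exceptional. In type 2 let $H=G_\ell$. In type 1 let $H$ be the preimage of a Hall $p'$-subgroup of the dihedral group $G_\ell/ZU^1$. By (T2), $\sg^D$ is irreducible on $H$, and its dimension is divisible by the $p$-part of the order of $H/Z$. Fourier inversion on $H$ then shows that $\Zb[H]$ maps onto the endomorphism ring of any stable lattice. Thus stable lattices are homothetic, one of them is self-dual, and any basis of it will do.

Suppose $\sg$ is exceptional. Evaluating $\theta/\bar\theta$ at an element of trace zero gives $\om(-1)=1$. A uniformizer $\varpi$ with $\varpi^2=\ell$ acts on the plane $\sg^D$ with eigenvalues $\pm b$, where $b^2=\om(\ell)=\om(\nu\varpi)$. So its eigenlines are orthogonal. The projectors $(1\pm\varpi/b)/2$ lie in $\Zb[G_\ell]$, and primitive eigenvectors form the required basis. (These eigenvectors are also used in \cite{DH}.)
\end{proof}

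\subsection{Local trilinear integrals}
For $v\in S\cup\{p\}$, let $G_v$ act on $\pi_{1,v}\ot\pi_{2,v}\ot\pi_{3,v}$, or on its transfer to $G_v$, by the diagonal action twisted by $\mu_v\circ\nu$. The product of the three forms is invariant. Put
\[I_v(\phi,\phi')=\int_{G_v/Z}(g\phi,\phi')\,dg .\]
For $\ell\in S$, the character $\mu_\ell(\lambda_1\lambda_2\lambda_3)^{-1}$ is constant. So this representation is a constant twist of $\sg_1\ot\sg_2\ot\sg_3$. The module $\cM_\ell$ spanned by $\cM(\sg_1)\ot\cM(\sg_2)\ot\cM(\sg_3)$ over the Iwasawa functions is therefore $G_\ell$-stable.

\section{The unbalanced $p$-adic triple product $L$-functions}\label{S:unb}
In this section $D=M_2(\Q)$, the point $\uQ$ is unbalanced, and $m=(k_1-k_2-k_3)/2$.

\subsection{Global trilinear periods}
For $u\in\pi_{i,S}$, let $\varphi_u\in\pi_i$ be the holomorphic form whose Whittaker function is $u$ at $S$, $W_{\chi_i}$ at $p$, and the normalized newform elsewhere. For $i=3$, let $\varphi_u^{[p]}$ be obtained by replacing $W_{\chi_3}$ with the vector $W^{[p]}$ whose Kirillov function is $(\mu\om_1)_p^{-1}1_{\Z_p^\times}$. Let $\delta$ be the Maass--Shimura operator, and put
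\[H(u_2,u_3)=\bigl(\varphi_{u_2}\cdot\delta^m\varphi^{[p]}_{u_3}\bigr)\ot\mu\om_1 .\]
This form has weight $k_1$ and central character $\om_1$. It is fixed by $K_1(p^n)$ for large $n$. For any cusp form $\Phi$ with these properties and for $u\in\pi_{1,S}$, define
\[R(u,\Phi)=\eta_1(Q_1)\vol(K_0(N_1))\,\frac{\langle\Phi,\cJ w_n\varphi_u\rangle}{\langle\varphi_{W_S},\cJ w_n\varphi_{W_S^*}\rangle},\]
where $K_0(N_1)\subset K_S$. Put $P(u_1\ot u_2\ot u_3)=R(u_1,H(u_2,u_3))$.

Let $\Tr\Phi$ be the integral over $K_0(N_1)$ of the translates of $\Phi$ by $\mx abcd$, weighted by $\om_{1,S}(d)^{-1}$. It is a finite combination of translates with constant coefficients in $\Zb$. For holomorphic $\Phi$ we have
\begin{equation}\label{E:R}
R(W_S^*,\Phi)=\text{the first Fourier coefficient of }t_1e\Tr\Phi .
\end{equation}
Indeed, both sides factor through $\Tr$ and $e$, vanish on the other automorphic representations, and agree on $\varphi_{W_S}$. By translation, $R(u,\Phi)$ is independent of $n$ and depends only on $e\,\mathrm{Hol}(\Phi)$.

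\subsection{$q$-expansions}
For a form $\Phi$ of weight $k$ and $g\in G_S$, put $\Phi_g(x+\sqrt{-1}y)=y^{-k/2}\Phi(n(x)a(y)g)$. Write positive rationals as $j=j'j_S$, where $j_S$ is the $S$-part. Then
\begin{equation}\label{E:qexp}
\lambda_i(\det g)(\varphi_u)_g=\sum_{j'\in\Z}Q_i\bigl(\mathbf a(j',\bdf_i)[j_S]^{1/2}\bigr)\,(u\ot\lambda_i)(a(j)g)\,q^j .
\end{equation}

We use the following standard facts on Katz's $p$-adic modular forms \cite[\S3.2]{H2}, \cite[\S\S7.3, 10.3]{H1}. The group $G_S$ acts on them, compatibly with products and with its action on classical forms. The projector $e$ commutes with $G_S$. On each expansion $\Phi_g$ it replaces the $j$-th coefficient by the limit of the $jp^{i!}$-th coefficients. An ordinary $p$-adic cusp form of weight $k\ge3$, with a finite order nebentypus at $p$, is classical. Finally, let $H^\flat$ be the $p$-adic cusp form obtained from $H$ by replacing $\delta$ with $q\,d/dq$. Then $eH^\flat=e\,\mathrm{Hol}(H)$.

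In passing from $\varphi_{u_3}$ to $(q\,d/dq)^m\varphi^{[p]}_{u_3}$, the $j$-th coefficient is discarded unless $j$ is a $p$-adic unit. In that case it is multiplied by $j^m(\mu\om_1)_p(j)^{-1}$. This is a constant times the value at $\uQ$ of $[j]^{1/2}\ot[j]^{-1/2}\ot[j]^{-1/2}$. Also, $\lambda_1\lambda_2^{-1}\lambda_3^{-1}(\mu\om_1)_S$ is constant. So \eqref{E:qexp} and Lemma \ref{L:lattice}(3) show the following.
\begin{equation}\label{E:Hint}
\parbox{0.85\textwidth}{If $u_2$ and $u_3$ lie in the lattices, then for each $g\in G_S$ the series $\lambda_1(\det g)H^\flat(u_2,u_3)_g$ has coefficients in a single finite extension of $\cR$.}
\end{equation}

\subsection{Periods of invariant vectors}
Choose $M\ge3$ whose set of prime factors is $S$. Let $\overline K$ be the quotient of $\GL_2(\Z/M\Z)$ by the scalars. Its order is $M^3\vol(K_S)$.

\begin{lm}\label{L:unity}
There is an integral $p$-adic modular form $\xi$ of weight zero, level $K(M)$ and trivial central character such that $\sum_{h\in\overline K}h\xi=1$.
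\end{lm}
\begin{proof}
Let $X$ be the quotient, by the scalars, of the compactified modular curve of full level $M$ over $\Z_p$. The ordinary locus of its $p$-adic completion, cusps included, is affine. Let $B$ be its ring of functions.

The stabilizer in $\overline K$ of a geometric point of the special fibre has order prime to $p$. At a cusp, it is a quotient of a group of order $2M$. At any other point, it is a quotient of the automorphism group of an ordinary elliptic curve. That group has order $2$, $4$ or $6$, and the order $6$ occurs only if $p\equiv1\bmod3$.

The image of the trace $B\to B^{\overline K}$ is an ideal, and we can test whether it is the unit ideal after an unramified extension of $\Z_p$. Given a point, choose a function equal to $1$ there and to $0$ on the rest of its orbit. Its trace does not vanish at that point. So the ideal lies in no maximal ideal.
\end{proof}

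\begin{prop}\label{P:unb}
If $\phi\in\cM_S$ is fixed by $K_S$, then $P(\phi)/\vol(K_S)$ is an Iwasawa function of $\uQ$.
\end{prop}
\begin{proof}
For an integral $p$-adic modular form $\xi$ of weight zero, trivial central character and level supported in $S$, put
\[P_\xi(u_1\ot u_2\ot u_3)=R\bigl(u_1,e(\xi H^\flat(u_2,u_3))\bigr).\]
This makes sense because $k_1\geq4$, so that $e(\xi H^\flat)$ is classical. We have $P_1=P$, and $P_{g\xi}(g\phi)=P_\xi(\phi)$ for $g\in G_S$.

We claim that $P_\xi(\phi)$ is an Iwasawa function for all $\phi\in\cM_S$. By invariance and linearity we may assume $\phi=W_S^*\ot u_2\ot u_3$. By \eqref{E:R}, $P_\xi(\phi)$ is then a fixed finite $\bI$-linear combination of Fourier coefficients of $e\Tr(\xi H^\flat)$. By \eqref{E:Hint}, the coefficients of $\Tr(\xi H^\flat)$ lie in one finite extension of $\cR$. Those of its ordinary projection are pointwise limits of them. This proves the claim.

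Now take $\xi$ as in Lemma \ref{L:unity}. If $\phi$ is fixed by $K_S$, then
\[P(\phi)=\sum_{h\in\overline K}P_{h\xi}(\phi)=M^3\vol(K_S)\,P_\xi(\phi).\qedhere\]
\end{proof}

\subsection{Ichino's formula}
Put $\phi_p^{\unb}=w_nW_{\chi_1}\ot W_{\chi_2}\ot W^{[p]}$. For $\phi=u_1\ot u_2\ot u_3$ put $T(\phi)=\langle H(u_2,u_3),\cJ w_n\varphi_{u_1}\rangle$, and extend linearly. We use Ichino's formula \cite[Theorem 1.1]{Ic} in the form of \cite[Proposition 3.10]{Hs}, where the normalized archimedean integral equals $2^{k_2+k_3-k_1+1}$ by \cite[Lemma 3.11]{Hs}. Together with \eqref{E:Wald}, it gives for every $\phi$
\[T(\phi)^2=(\mu\om_1)_\infty(-1)\,2^{-2k_1-2}\,L^{Sp}(\hf,\Pi)\,I_S(\phi,\phi)\,I_p(\phi_p^{\unb},\phi_p^{\unb}).\]
On the other hand, \eqref{E:Wald}, \eqref{E:ord} and \eqref{E:norm} give
\[P(\phi)=\pm\frac{\eta_1(Q_1)\,\zeta_p(1)\,p^{nk_1/2}}{\|f_1^\circ\|^2\cE(\pi_1,\Ad)\,\alpha_1^n}\,T(\phi).\]
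Since $\Omega_1^2$ contains the factor $(-1)^{k_1+1}2^{2k_1+2}$, we obtain
\begin{equation}\label{E:Iunb}
P(\phi)^2=-(\mu\om_1)_\infty(-1)\frac{L^{Sp}(\hf,\Pi)}{(\sqrt{-1})^{2k_1}\Omega_1^2}\,I_S(\phi,\phi)\cdot\frac{\zeta_p(1)^2p^{nk_1}}{\alpha_1^{2n}}I_p(\phi_p^{\unb},\phi_p^{\unb}).
\end{equation}

\section{The balanced $p$-adic triple product $L$-functions}\label{S:bal}
In this section $\#\Sigma^-$ is odd, and $D$ is the definite quaternion algebra ramified at $\Sigma^-$. We identify $D_p$ with $M_2(\Q_p)$, and write $\widehat D$ and $\widehat\Q$ for the finite adeles.

\subsection{Forms on definite quaternion algebras}
Fix one of the families and drop the index. Put $\kappa=k-2$. Let $\rho$ be the action $P(X,Y)\mapsto P((X,Y)g)$ on homogeneous polynomials of degree $\kappa$. We use the pairing in which $\langle X^iY^{\kappa-i},X^{\kappa-i}Y^i\rangle=(-1)^i\binom\kappa i^{-1}$ and all other pairs of monomials are orthogonal. The adjoint of $g$ is $g'=\nu(g)g^{-1}$.

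A form of weight $k$ and central character $\om$ is a smooth polynomial-valued function $F$ on $\widehat D^\times$ with
\[F(\gamma xz)=\nu(\gamma)^{-\kappa/2}\om(z)\rho(\gamma_p)F(x)\qquad(\gamma\in D^\times,\ z\in\widehat\Q^\times).\]
Put $\langle F,F'\rangle=\int\langle F(x),F'(x)\rangle\om^{-1}(\nu x)\,dx$, the integral being over $D^\times\widehat\Q^\times\backslash\widehat D^\times$. Put also
\[\widehat F(x)=|\nu x|^{-\kappa/2}\rho(x_p)^{-1}F(x),\qquad F^0(x)=\langle\widehat F(x),X^\kappa\rangle .\]
The function $\widehat F$ is $p$-adically continuous on the compact space $D^\times\backslash\widehat D^\times$, hence bounded. Put $\cyc(z)=|z|z_p$. The values of $\widetilde\om=\om\,\cyc^{-\kappa}$ and of $\widetilde\mu=\mu\,\cyc^r$ are Iwasawa units.

Factor the Jacquet--Langlands transfer of $\pi$ in any way. For $u$ in its $S$-component, let $F_u$ be the form with components $u$ at $S$, $W_\chi$ at $p$, and a fixed spherical vector elsewhere. There is $c_Q\ne0$ such that $\langle\,,\rangle$ is $c_Q$ times the product of the local forms at $Sp$. Put
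\[m_Q=\frac{\eta(Q)\,L^{Sp}(1,\pi,\Ad)}{2^k\,c_Q\,\|f^\circ\|^2\cE(\pi,\Ad)}\overset{\eqref{E:norm}}=\frac{\eta(Q)}{c_Q\,\zeta_p(1)\gamma_\pi\,n_S}.\]

\subsection{Integral Jacquet--Langlands lifts}
\begin{prop}\label{P:JL}
There are square roots $s_Q$ of $m_Q$ with the following property. For each $u\in\bigotimes_{\ell\in S}\cM(\sg_\ell)$, the functions $Q\mapsto s_QF_u^0(x)$, $x\in\widehat D^\times$, lie in a single finite extension of $\bI$.
\end{prop}
\begin{proof}
\emph{Step 1: Hecke operators.} Let $\ell^c$ be the conductor of $\pi_\ell$. Define $U=\prod_{\ell\in S}U^{(\ell)}$ as follows. At a split prime, $U^{(\ell)}=K_1(\ell^c)$. At $\ell\in\Sigma^-$, $U^{(\ell)}=K_\ell$ if $\pi_\ell$ is special, and $U^{(\ell)}=1+\mathfrak P^{c-1}$ if $\pi_\ell$ is supercuspidal, where $\mathfrak P$ is the maximal ideal of $D_\ell$. Let $U(n)=UK_1(p^n)K^{Sp}$, and consider forms of level $U(n)$.

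The Hecke operators at split primes act as usual. At $\ell\in\Sigma^-$ we let $U_\ell$ act by $\ell^{\kappa/2}\varpi$, with $\nu(\varpi)=\ell$, in the special case. We let it act by $0$ in the supercuspidal case. All these operators act on $F^0$ by finite sums of right translations that do not depend on $Q$. At $p$ this holds because $\mx pb01'$ fixes $X^\kappa$.

The one-dimensional automorphic representations are killed by $e$. The $U(n)$-invariants of any other automorphic representation are, as a Hecke module, a sum of submodules of the space of elliptic cusp forms of level $Np^n$ in its transfer. To see this at a supercuspidal $\ell\in\Sigma^-$, note that the representations trivial on $U^{(\ell)}$ are those of conductor at most $\ell^c$. Their transfers contain the Kirillov function $1_{\Z_\ell^\times}$, which has level $\ell^c$ and is killed by $U_\ell$.

Write $t$ as a polynomial in the Hecke operators. It follows that $te$ is $\eta(Q)$ times the projector onto the forms $F_u$ with $u$ fixed by $U$. Let $(u_j)$ be a basis of these vectors $u$, and let $(u_j')$ be the dual family. At a split prime, the dual of $W_\ell$ is taken to be $W_\ell^*/(W_\ell,W_\ell^*)$. By \eqref{E:ord} and the self-adjointness of $U_p$,
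\begin{equation}\label{E:proj}
teF=\frac{\eta(Q)\,p^{nk/2}}{c_Q\,\alpha^n\gamma_\pi}\sum_j\langle F,w_nF_{u_j'}\rangle\,F_{u_j}.
\end{equation}

\emph{Step 2: Poincar\'e series.} Fix $y\in\widehat D^\times$ and put $y_n=yw_n^{-1}$. Let $\Phi_n$ be the function supported on $y_n\widehat\Q^\times U(n)$ with
\[\Phi_n(y_nzh)=\om(z)|\nu y_n|^{\kappa/2}\rho(y_{n,p})Y^\kappa\qquad(z\in\widehat\Q^\times,\ h\in U(n)).\]
It is well defined for $n\ge\max\{1,c(\pi_p)\}$. Put
\[E_n(x)=\sum_{\gamma\in D^\times/\Q^\times}\nu(\gamma)^{\kappa/2}\rho(\gamma_p)^{-1}\Phi_n(\gamma x).\]
The value $E_n^0(x)$ is a finite sum over the $\gamma$ with $\gamma x=y_nzh$, and the index set does not depend on $Q$. The terms are
\[\widetilde\om(z)\langle\rho(h_p)^{-1}Y^\kappa,X^\kappa\rangle\equiv\widetilde\om(z)\pmod{p^n}.\]
So $E_n^0(x)$ is congruent modulo $p^n$ to an element of $\bI$, at all $Q$ with $c(\pi_p)\le n$. By Step 1 the same holds for $(tU_p^{i!}E_n)^0(x)$. By compactness it holds for $(teE_n)^0(x)$.

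We have $\rho(w_n^{-1})Y^\kappa=p^{-n\kappa}(-X)^\kappa$ and $\vol(K_1(p^n))=p^{-n}\zeta_p(1)^{-1}$. Unfolding therefore gives
\[\langle E_n,w_nF_{u'_j}\rangle=\vol(U)\,\zeta_p(1)^{-1}p^{-nk/2}\,\om_p(p)^n\,\widetilde\om(\nu y)^{-1}F^0_{u_j'}(y).\]
Put $\mathbf e_\ell=W_\ell\ot W_\ell^*$ at the split primes. Then $\vol(U)\sum_ju_j\ot u_j'\sim n_S^{-1}\mathbf e_S$. At split primes this is the definition of $n_\ell$. At $\ell\in\Sigma^-$ it follows from $n_\ell=\ell\zeta_\ell(2)$ in the special case and $n_\ell=\ell^c$ in the supercuspidal case.

Define $\cK(u\ot u')(x,y)=m_QF_u^0(x)F_{u'}^0(y)$. By \eqref{E:proj}, $(teE_n)^0(x)$ is a unit of $\bI$ times $\cK(\mathbf e_S)(x,y)$. Letting $n\to\infty$, we find that $\cK(\mathbf e_S)(x,y)$ lies in $\bI$ for all $x,y$.

\emph{Step 3: square roots.} If $g\in G_S$ acts through $\sg$, then $F^0_{gu}(x)$ is a unit of $\bI$ times $F_u^0(xg)$. So the conclusion of Step 2 extends to all integral combinations of $G_S\times G_S$-translates of $\mathbf e_S$. It therefore suffices to prove the proposition for the finite set $\mathcal B$ of pure tensors whose components are $W_\ell$, $u_0$, or basis vectors from Lemma \ref{L:Dlattice}.

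For $u,u'\in\mathcal B$ we get $\cK(u\ot u)(x,y)\in\bI$. We also get $\cK(u\ot u')(x,y)\in\bI[1/p]$, because $\overline\Q_p[G_\ell]$ maps onto $\End(\sg_\ell^D)$. If all of these elements vanish, there is nothing to prove. Otherwise choose $u_1\in\mathcal B$ and $x_1$ with $b=\cK(u_1\ot u_1)(x_1,x_1)\ne0$, and adjoin $\sqrt b$ to $\bI$. The element
\[\mathbf F_u(x)=\cK(u\ot u_1)(x,x_1)/\sqrt b\]
has square $\cK(u\ot u)(x,x)\in\bI$. So it lies in $\bI$, by normality. Moreover $\mathbf F_u(x)\mathbf F_{u'}(y)=\cK(u\ot u')(x,y)$. Specializing this identity at $Q$ shows that $\mathbf F_u(x)(Q)=s_QF_u^0(x)$, for a square root $s_Q$ of $m_Q$ that is independent of $u$ and $x$.
\end{proof}

\begin{Remark}\label{R:Gross}
The proof uses $t$ only through \eqref{E:proj}. So $\eta$ may be taken in the congruence ideal of the quotient of $\mathbf T$ that acts on the quaternionic forms of level $U$. This ideal contains $C(\bdf)$. Under the hypotheses of \cite[Theorem B]{Hs}, a generator of it gives the Gross period up to a unit \cite[Proposition 7.7, Remark 7.8]{Hs}.
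\end{Remark}

\subsection{Theta elements}
Let $\uQ$ be balanced. The polynomial
\[\mathbf P=(X_1Y_2-X_2Y_1)^{r-\kappa_3}(X_1Y_3-X_3Y_1)^{r-\kappa_2}(X_2Y_3-X_3Y_2)^{r-\kappa_1}\]
transforms by $\nu^r$ under the diagonal action. Following \cite[\S4.6]{Hs}, we use the three elements
\[g_1=n(1)a(p^n),\qquad g_2=a(p^n),\qquad g_3=w_n\]
of $G_p$. Put $\phi_p^{\bal}=g_1W_{\chi_1}\ot g_2W_{\chi_2}\ot g_3W_{\chi_3}$. For $\phi=u_1\ot u_2\ot u_3$ define
\[\Theta_n(\phi)=s_{Q_1}s_{Q_2}s_{Q_3}\frac{p^{n(r+3)}}{(\alpha_1\alpha_2\alpha_3)^n}\int\Bigl\langle\bigotimes_iF_{u_i}(xg_i),\mathbf P\Bigr\rangle\mu(\nu x)\,dx,\]
and extend linearly.

\begin{prop}\label{P:bal}
Let $\phi\in\cM_S$ be fixed by $K_S$. There is a sequence $\mathbf B_n$ in a single finite extension of $\cR$ such that, for each balanced $\uQ$,
\[\mathbf B_n(\uQ)^2-\Theta_n(\phi)^2/\vol(K_S)^2\longrightarrow0\qquad(n\to\infty).\]
\end{prop}
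\begin{proof}
For $n$ large in terms of $\uQ$, the integrand is invariant under $K_SK(p^n)K^{Sp}$, which has volume $\vol(K_S)p^{-3n}$. Fix a set $\mathcal X_n$ of representatives for the double cosets, independently of $\uQ$. The stabilizers in $D^\times/\Q^\times$ are finite and embed in the image of $K(p^n)$ in $\mathrm{PGL}_2(\Q_p)$. That image is torsion-free, so the stabilizers are trivial.

Write $\phi=\sum u_1\ot u_2\ot u_3$, with coefficients absorbed. Substituting $F(xg_i)=|\nu(xg_i)|^{\kappa/2}\rho(x_pg_i)\widehat F(xg_i)$, we get
\[\frac{\Theta_n(\phi)}{\vol(K_S)}=(\alpha_1\alpha_2\alpha_3)^{-n}\sum_{x\in\mathcal X_n}\widetilde\mu(\nu x)\sum\Bigl\langle\bigotimes_is_{Q_i}\widehat F_{u_i}(xg_i),\ \rho(g_1',g_2',g_3')\mathbf P\Bigr\rangle .\]
Modulo $p^n$, the matrices $g_1',g_2',g_3'$ send $(X,Y)$ to $(X,-X)$, $(X,0)$ and $(0,-X)$. Hence
\[\rho(g_1',g_2',g_3')\mathbf P\equiv\pm X_1^{\kappa_1}X_2^{\kappa_2}X_3^{\kappa_3}\pmod{p^n}.\]
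Define
\[\mathbf B_n=(\alpha_1\alpha_2\alpha_3)^{-n}\sum_{x\in\mathcal X_n}\widetilde\mu(\nu x)\sum\prod_is_{Q_i}F^0_{u_i}(xg_i).\]
By Proposition \ref{P:JL}, these elements lie in a single finite extension of $\cR$. Since the $\widehat F_{u_i}$ are bounded, $\Theta_n(\phi)/\vol(K_S)=\pm\mathbf B_n(\uQ)+O(p^n)$, with an implied constant depending only on $\uQ$.
\end{proof}

\subsection{Ichino's formula}
Give $D_\infty^\times/\mathbf R^\times$ volume one. By Eichler's mass formula, the Tamagawa measure is $C=24\zeta_S(2)\zeta_p(2)$ times our measure. So $C\zeta^{Sp}(2)=4\pi$ for the completed zeta function. The normalized archimedean integral of $\mathbf P$ is $(4\pi^2)^{-1}\prod(\kappa_i+1)$ \cite[proof of Proposition 4.10]{Hs}. The passage from scalar to polynomial-valued forms contributes $\prod(\kappa_i+1)^{-1}$, by Schur orthogonality.

The constant in Ichino's formula \cite[Theorem 1.1]{Ic} is therefore $\frac18(4\pi)^2(4\pi^2)^{-1}=\frac12$. That is, the square of the integral defining $\Theta_n(\phi)$ equals
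\[\tfrac12\,c_{Q_1}c_{Q_2}c_{Q_3}\,\frac{L^{Sp}(\hf,\Pi)}{\prod_iL^{Sp}(1,\pi_i,\Ad)}\,I_S(\phi,\phi)\,I_p(\phi_p^{\bal},\phi_p^{\bal}).\]
Put $\mathbf k=k_1+k_2+k_3$. Since $\mathbf k$ is even, $(\sqrt{-1})^{\mathbf k-1}(-2\sqrt{-1})^{\mathbf k+3}=2^{\mathbf k+3}$. The definition of $m_Q$ now gives
\begin{equation}\label{E:Ibal}
\Theta_n(\phi)^2=\frac{4\,L^{Sp}(\hf,\Pi)}{(\sqrt{-1})^{\mathbf k-1}\Omega_1\Omega_2\Omega_3}\,I_S(\phi,\phi)\cdot\frac{p^{n\mathbf k}}{(\alpha_1\alpha_2\alpha_3)^{2n}}I_p(\phi_p^{\bal},\phi_p^{\bal}).
\end{equation}

\section{Local zeta integrals (I): the prime $p$}\label{S:p}

\subsection{Rankin--Selberg integrals}
Let $\sg_1,\sg_2,\sg_3$ be tempered representations of $\GL_2(\Q_v)$ whose central characters have trivial product. Suppose that $\sg_3$ is the generic quotient of $\Ind(\up,\chi)$. If $\sg_3$ is special, so that $\chi=\up|\cdot|$, suppose also that $\sg_1$ and $\sg_2$ are discrete series. For $f\in\Ind(\up,\chi)$ put $W_f(g)=\int f(wn(x)g)\boldsymbol\psi(-x)\,dx$. Put also
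\begin{align*}
\cZ(W_1,W_2)&=\int W_1(a(y))W_2(a(-y))\up(y)|y|^{-3/2}\,dy,\\
\Psi(W_1,W_2,f)&=\int_{\Q_v}\cZ(\bar n(x)W_1,\bar n(x)W_2)f(\bar n(x))\,dx .
\end{align*}
The following formula is due to Michel--Venkatesh \cite[Lemma 3.4.2]{MV} and, in this generality, to Hsieh \cite[Proposition 5.1, Corollary 5.2]{Hs}. For $\phi=W_1\ot W_2\ot W_f$,
\begin{equation}\label{E:RS}
I_v(\phi,\phi)=\up\chi(-1)\,\gamma(\sg_1\times\sg_2\ot\up)\,\Psi(W_1,W_2,f)^2 .
\end{equation}
In \cite{Hs} it is stated with the pairing of the induced model. To pass to the form above, one applies Plancherel's formula to the Jacquet integrals. The powers of $\zeta_v(1)$ and $\zeta_v(2)$ are absorbed by our measures.

Let $f$ be the section with $W_f=W_\chi$ described in \S2.2. Then $w_nf$ is supported on $B\,\bar n(v^n\Z_v)$, and its value on $\bar n(v^n\Z_v)$ is $\chi(v)^nv^{n/2}$. Suppose that $W_1,W_2$ are fixed by $\bar n(v^n\Z_v)$. Then for $\phi=W_1\ot W_2\ot w_nW_\chi$,
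\begin{equation}\label{E:RS2}
I_v(\phi,\phi)=\up\chi(-1)\,\gamma(\sg_1\times\sg_2\ot\up)\,\chi(v)^{2n}v^{-n}\,\cZ(W_1,W_2)^2 .
\end{equation}

\subsection{The $p$-adic integrals}
The next result is \cite[Propositions 5.4 and 5.6]{Hs} in our normalization. We include the short computation in order to fix the signs.

\begin{prop}\label{P:p}
For $n$ large and $\uQ$ in the relevant range,
\begin{align*}
I_p(\phi_p^{\unb},\phi_p^{\unb})&=(\mu\om_1)_p(-1)\,\zeta_p(1)^{-2}\alpha_1^{2n}p^{-nk_1}\,L(\hf,\Pi_p)\,\cE^{\unb},\\
I_p(\phi_p^{\bal},\phi_p^{\bal})&=(\alpha_1\alpha_2\alpha_3)^{2n}p^{-n\mathbf k}\,L(\hf,\Pi_p)\,\cE^{\bal}.
\end{align*}
\end{prop}
\begin{proof}
We omit the subscript $p$ on characters and representations. Absorbing $\mu$ into one factor introduces the sign $\mu(-1)$, and replaces $\up$ by $\up\mu$ in the $\gamma$-factor and in $\cZ$.

In the unbalanced case $\pi_1$ is a principal series, because $k_1>2$. Apply \eqref{E:RS2} with $\pi_1$ in the third position. We have $\cZ=\pm\zeta_p(1)^{-1}$ and $\gamma(\pi_2\times\pi_3\ot\up_1\mu)\gamma(\pi_2\times\pi_3\ot\chi_1\mu)=1$. The first formula follows.

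In the balanced case, suitable elements of $\GL_2(\Z)$ permute the roles of $g_1,g_2,g_3$ and change the vectors only by signs. So we may assume that $\pi_3$ is a principal series or that all three representations are special. Tate's functional equation gives
\[\cZ(g_1W_{\chi_1},g_2W_{\chi_2})=\pm\chi_1\chi_2(p)^np^{-n}\,\gamma(\chi_1\chi_2\up_3\mu)^{-1}.\]
Now expand $\gamma(\pi_1\times\pi_2\ot\up_3\mu)$ as a product over four characters. One of them is $\chi_1\chi_2\up_3\mu$. The other three are inverse to $\chi_1\up_2\chi_3\mu$, $\up_1\chi_2\chi_3\mu$ and $\chi_1\chi_2\chi_3\mu$. The identity $\gamma(\beta)\gamma(\beta^{-1})=\beta(-1)$ produces the sign $\om_1\om_2\mu(-1)$. This cancels the sign $\om_3\mu(-1)$ coming from \eqref{E:RS2}.
\end{proof}

\section{Local zeta integrals (II): the primes in $S$}\label{S:tame}
Fix $\ell\in S$. Write $G$, $K$, $\cM$, $I$ for the objects at $\ell$, and put $L=L(\hf,\Pi_\ell)$. We assume that $D_\ell$ is non-split exactly when $\ell\in\Sigma^-$.

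\begin{thm}\label{T:local}
There is a vector $\phi\in\cM$ fixed by $K$ such that, at every arithmetic point,
\[I(\phi,\phi)=\vol(K)^2\,L(\hf,\Pi_\ell).\]
\end{thm}

\subsection{Reductions}
After a constant twist of $\sg_1$, the central characters have trivial product. We may twist the $\sg_i$ further by constant characters of finite order with trivial product, and transport the lattices. Twisting changes $I$ at most by a constant sign.

We use Prasad's theorem \cite{P1,P2}. The space of invariant linear forms on the triple tensor product has dimension at most one. It is non-zero on the split group exactly when the root number is $+1$, and on the non-split group exactly when the root number is $-1$.

\begin{lm}\label{L:red}
To prove Theorem \ref{T:local}, it suffices to find an open subgroup $J$, compact modulo $Z$ with $[J:J\cap ZK]\le2$, and a $J$-fixed $\phi\in\cM$ with $I(\phi,\phi)\sim\vol(J)^2L$. If all the $\sg_i$ are discrete series, it suffices to find two such groups $J,J'$, and constant vectors $\phi,\phi'\in\cM$ fixed by them, with $I(\phi,\phi')\sim\vol(J)\vol(J')L$.
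\end{lm}
\begin{proof}
We may assume $Z\subset J\subset ZK$. The form $I$ is invariant in each variable. So summing $\phi$ over $ZK/J$ multiplies $I(\phi,\,\cdot\,)$ by $\vol(K)/\vol(J)$. It remains to scale by the square root of a unit.

In the second case we may likewise assume $J=J'=ZK$. By multiplicity one, $I(\phi,\phi)I(\phi',\phi')=I(\phi,\phi')^2$. So one of $I(\phi,\phi)$ and $I(\phi',\phi')$ has $p$-adic absolute value at least that of $\vol(K)^2L$. Scale that vector by an element of $\Zb$.
\end{proof}

\begin{lm}\label{L:flip}
Suppose that all the $\sg_i$ are supercuspidal and $L(s,\Pi_\ell)\ne1$. Then their parameters are $\Ind_E\theta_i$ with $\theta_1\theta_2\theta_3$ unramified, and $L=(1+\ell^{-1})^{-1}$. Put $c_i=c(\theta_i/\bar\theta_i)$. If the root number is $+1$, then all $c_i\ge2$. If all $c_i\ge2$, then replacing $\theta_1$ by $\theta_1\vartheta$, for a non-trivial character $\vartheta$ of $\Delta$, changes the root number.
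\end{lm}
\begin{proof}
Let $V_i$ be the parameters, and let $\beta$ be an unramified character in $V_1\ot V_2\ot V_3$. Then $V_3^\vee\ot\beta$ is a summand of $V_1\ot V_2$. Taking exterior squares shows that $\beta^2$ occurs in $\mathrm{ad}^0V_1\oplus\mathrm{ad}^0V_2$. So $\beta^2$ is the quadratic character of $E$, and $V_1$ or $V_2$ is induced from $E$. By symmetry at least two of the $V_i$ are induced from $E$, and then so is the third.

For a suitable labelling of the $\theta_i$, the tensor product is induced from the sum of the four characters
\[\theta_1\theta_2\theta_3,\qquad\bar\theta_1\theta_2\theta_3,\qquad\theta_1\bar\theta_2\theta_3,\qquad\theta_1\theta_2\bar\theta_3,\]
whose conductor exponents are $0,c_1,c_2,c_3$. Each restricts on $\Q_\ell^\times$ to the quadratic character of $E$. In particular $L(s,\Pi_\ell)=(1+\ell^{-2s})^{-1}$.

By Fr\"ohlich--Queyrut \cite{FQ}, a character $\theta$ with this restriction has root number $(-1)^{c(\theta)}\theta(d)$, where $d$ is a unit of trace zero. The product of the four values $\theta(d)$ is $(\theta_1\theta_2\theta_3)(d^2)^2\prod_i\theta_i(-1)=1$. So the root number of the triple is $-1$ raised to the sum of the four conductor exponents.

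Since $\prod\theta_i/\bar\theta_i=1$, the two largest $c_i$ are equal. So the root number is $(-1)^{\min c_i}$, which gives the second assertion. If all $c_i\ge2$, the twist by $\vartheta$ changes the four exponents to $1,c_1,c_2,c_3$. This gives the last assertion.
\end{proof}

\subsection{The split case, with a non-supercuspidal representation}
We take $\sg_3$ to be a principal series if possible, and special otherwise. If $\sg_3$ is a principal series, then
\begin{equation}\label{E:gamma}
\gamma(\sg_1\times\sg_2\ot\up)\sim L\cdot L(\hf,\sg_1\times\sg_2\ot\up)^{-2}.
\end{equation}
If $\sg_3=\St\ot\beta$, then $\up=\beta|\cdot|^{-1/2}$ and
\begin{equation}\label{E:gammaSt}
\gamma(\sg_1\times\sg_2\ot\up)\sim L(1,\sg_1\times\sg_2\ot\beta)/L(0,\sg_1\times\sg_2\ot\beta).
\end{equation}
By Lemma \ref{L:lattice}(1), the vectors used below lie in the lattices.

\emph{Case 1: $L(s,\Pi_\ell)=1$.} The $\gamma$-factor is a unit. Let $W_1,W_2$ be the characteristic functions of $\pm(1+\ell^j\Z_\ell)$ for a large $j$, so that $\cZ(W_1,W_2)=\ell^{-j}$. By \eqref{E:RS2}, $I(\phi,\phi)\sim1$. Take $J$ to be a small pro-$\ell$ group. This case includes all triples with exactly one supercuspidal member.

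\emph{Case 2: $L(s,\Pi_\ell)\ne1$ and no $\sg_i$ is supercuspidal.} There are characters in the three cuspidal supports whose product is unramified. After twisting, each of them is unramified. Then each $\sg_i$ is an unramified principal series (U), an unramified twist of $\St$ (S), or a principal series with exactly one ramified character (R). The lattices contain the newforms. The central characters show that the number of R's is not one.

If $\up$ is unramified and $W_1,W_2$ are the newforms, then the vector in \eqref{E:RS2} is fixed by $a(\Z_\ell^\times)$. So it is fixed by a group $J$ with $\vol(J)\sim\ell-1$. We use this in (a) and (d).

(a) \emph{Some R occurs, or the triple is SUU.} In the first case let $\sg_1$ and $\sg_3$ be of type R, with $\up$ unramified. In the second let $\sg_1$ be of type S. Write $L(s,\sg_1)=L(s,\beta)$. For the newforms,
\[\cZ(W_1,W_2)=(1-\ell^{-1})L(\hf,\sg_2\ot\beta\up)=(1-\ell^{-1})L(\hf,\sg_1\times\sg_2\ot\up).\]
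For the second equality when $\sg_1$ is of type R, let $\beta'$ be its ramified character. Then $L(s,\sg_2\ot\beta'\up)=1$. This is clear if $\sg_2$ is of type U or S. If $\sg_2$ is of type R, it follows from the ramification of $\chi$. Now \eqref{E:RS2} and \eqref{E:gamma} give $I(\phi,\phi)\sim(\ell-1)^2L$.

(b) \emph{UUU.} The spherical vector satisfies the theorem, by \cite[Lemma 2.2]{Ic}.

(c) \emph{SSU.} We may assume $\sg_1=\sg_2=\St$ and $\chi=\up^{-1}$. Put $z=\up(\ell)$. Let $\phi$ be the product of the newforms, which is fixed by $K_0(\ell)$. The third newform is the Jacquet integral of $L(1,\up^2)$ times the spherical section. For the Steinberg newform $W$ we have $\cZ(W,W)=(1-\ell^{-1})L(\frac32,\up)$ and $wW=\pm a(\ell)W$. The cells $BK_0(\ell)$ and $BwK_0(\ell)$ have weights $\ell^{-1}$ and $1$ in $\Psi$. Hence
\[\Psi=L(1,\up^2)\bigl(\ell^{-1}+z^{-1}\ell^{-1/2}\bigr)\cZ(W,W)\sim(\ell-1)L(\hf,\up)L(\tfrac32,\up).\]
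This is $(\ell-1)L(\hf,\St\times\St\ot\up)$. So $I(\phi,\phi)\sim(\ell-1)^2L$, by \eqref{E:RS} and \eqref{E:gamma}.

(d) \emph{SSS.} We may assume that the triple is $(\St,\St,\St\ot\beta)$. As the root number is $+1$, $\beta$ is the non-trivial unramified quadratic character. For the newforms, $\cZ=(1-\ell^{-1})L(1,\beta)$. By \eqref{E:gammaSt} the $\gamma$-factor is $\sim2L(2,\beta)$. Since $L=L(1,\beta)^2L(2,\beta)$, formula \eqref{E:RS2} gives $I(\phi,\phi)\sim(\ell-1)^2L$. The values in (c) and (d) agree with the known ones for newforms \cite{II,Hs}.

\emph{Case 3: $L(s,\Pi_\ell)\ne1$ and $\sg_1,\sg_2$ are supercuspidal.} After twisting, $\sg_2$ is the contragredient of $\sg_1$, and $\sg_3$ is of type U or S with trivial central character.

Suppose $\sg_3=\St\ot\beta$. As the root number is $+1$, we have $\sg_1\ot\beta\not\simeq\sg_1$ \cite[Proposition 8.5]{P1}. So $L(s,\sg_1\times\sg_2\ot\beta)=(1+\ell^{-s})^{-1}$, and the $\gamma$-factor \eqref{E:gammaSt} is $\sim2L$. The vector of Case 1 gives $I(\phi,\phi)\sim L$.

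Suppose $\sg_3=\Ind(\up,\up^{-1})$ is unramified, with newform $W$, and put $z=\up(\ell)$. Let $(J,\tau)$ be the datum of $\sg_1$ in (T1). By Lemma \ref{L:lattice}(2), the Kirillov lattice of $\sg_1$ is induced from a lattice in $\tau$. The form is non-degenerate on the Kirillov lattice modulo the maximal ideal, and $(g\tau,\tau)=0$ for $g\notin J$. So the form is perfect on the lattice in $\tau$.

The identity of $\tau$ therefore defines a $J$-fixed vector $x\in\cM(\sg_1)\ot\cM(\sg_2)$. It satisfies $(gx,x)=0$ for $g\notin J$, and $(x,x)\sim\dim\tau\sim\ell-1$. Put $\phi=x\ot W$. Then
\[I(\phi,\phi)\sim(\ell-1)\int_{J/Z}(gW,W)\,dg,\qquad(W,W)=(1+\ell^{-1})L(1,\up^2)L(1,\up^{-2}).\]

In type 1 we have $J=ZK$ and $L=L(1,\up^2)L(1,\up^{-2})$. The vector $\phi$ is fixed by $K$, and $I(\phi,\phi)\sim(\ell^2-1)\vol(K)L\sim\vol(K)^2L$. These are the primes at which the extra factor arises in \cite{Hs}.

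In type 2 we have $L=L(\hf,\sg_3)$, and $\phi$ is fixed by $K_0(\ell)$. Since $(w_1W,W)=\frac{\ell^{1/2}(z+z^{-1})}{\ell+1}(W,W)$, we find
\[(W,W)+(w_1W,W)=(1+z\ell^{-1/2})(1+z^{-1}\ell^{-1/2})L(1,\up^2)L(1,\up^{-2})=L .\]
So $I(\phi,\phi)\sim\vol(K_0(\ell))^2L$.

\subsection{The split case, with three supercuspidal representations}
Write $\sg_1=\cInd_J\tau$. We use the datum of (T1) if $L(s,\Pi_\ell)=1$. Otherwise we use that of (T3), which is available by Lemma \ref{L:flip}. The form identifies $\sg_1$ also with $\cInd_J\tau^*$, where $\tau^*$ is the twisted dual of $\tau$ and $(g\tau,\tau^*)=0$ for $g\notin J$. Put
\[A=\tau\ot\sg_2\ot\sg_3,\qquad A^*=\tau^*\ot\sg_2\ot\sg_3 .\]

By Prasad's theorem and Frobenius reciprocity, $A$ contains a non-zero $J$-fixed vector $\phi$. Scale it so that its Kirillov function on $(\Q_\ell^\times)^3$ is integral and takes the value $1$. A unit multiple of the characteristic function of a small open set is then a vector of $\cM$ that pairs with $\phi$ to give $1$. Let $\phi'$ be the component of that vector in $A^*$. By Lemma \ref{L:lattice}(2), $\phi'\in\cM$. We have
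\[I(\phi,\phi')=\vol(J)(\phi,\phi')=\vol(J).\]
If $L(s,\Pi_\ell)=1$, we conclude by Lemma \ref{L:red} with $J'$ a small pro-$\ell$ group.

Suppose $L(s,\Pi_\ell)\ne1$. If $\vartheta^{-1}$ occurs in the $\Delta$-module $A^{J^1}$, then $\cInd(\tau\ot\vartheta)\ot\sg_2\ot\sg_3$ carries an invariant form. By (T3) and Lemma \ref{L:flip}, this forces $\vartheta=1$. So $J$ acts trivially on $A^{J^1}$, and by duality on $(A^*)^{J^1}$. Replace $\phi'$ by its average over the pro-$\ell$ group $J^1$. It stays in $\cM$ and becomes $J$-fixed. Since $\vol(J)\sim\ell+1$, we get $I(\phi,\phi')=\vol(J)\sim\vol(J)^2L$, and Lemma \ref{L:red} applies.

\subsection{The non-split case}
Here the $G$-fixed vectors form a line, and $\vol(G)\sim\vol(K)\sim\ell+1$. For a fixed vector $\phi$ we have $I(\phi,\phi')=\vol(G)(\phi,\phi')$. So it suffices to find a fixed $\phi\in\cM$ with $(\phi,\phi)\sim(\ell+1)L$. The existence of a fixed vector rules out triples with exactly one supercuspidal member.

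\emph{Three special representations.} We have $L=\zeta_\ell(1)^2\zeta_\ell(2)$. The generator $\phi$ of $\cM$ has $(\phi,\phi)=\zeta_\ell(1)^3\sim(\ell+1)L$.

\emph{One special representation.} We may assume that $\sg_3^D$ is trivial and that $\sg_2^D$ is dual to $\sg_1^D$. By the homothety statements in the proof of Lemma \ref{L:Dlattice}, we may identify $\cM(\sg_2)$ with the dual of $\cM(\sg_1)$. Let $\phi$ be the identity of $\sg_1^D$ tensored with $u_0$. Then $(\phi,\phi)\sim\zeta_\ell(1)\dim\sg_1^D$. In type 1, $\dim\sg_1^D\sim1$ and $L=\zeta_\ell(2)$; here $\dim\tau^D$ is a power of $\ell$ because $\tau^D$ is irreducible on $U^1$. In type 2, $\dim\sg_1^D\sim\ell+1$ and $L=\zeta_\ell(1)$. In both cases $(\phi,\phi)\sim(\ell+1)L$.

\emph{Three supercuspidal representations.} The lattice is self-dual. Let $\phi$ be a primitive fixed vector. If $L(s,\Pi_\ell)=1$, choose $\phi'\in\cM$ with $(\phi,\phi')=1$. Then apply Lemma \ref{L:red} with $J=G$ and $J'$ a small pro-$\ell$ group.

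Otherwise $(\ell+1)L\sim1$, and we must show that $(\phi,\phi)$ is a unit. It is enough to show that averaging over $K$ preserves $\cM$. For then averaging over $G$ preserves $\cM$, so the fixed line is an orthogonal direct summand of a self-dual lattice.

The lattice $\cM$ splits along the eight summands obtained by choosing $\tau_i^D$ or $\bar\tau_i^D$ in each factor. If some $c_i=1$, then $\tau_i^D$ is a character, and by Schur's lemma the $U^1$-invariants of each summand have dimension at most one. If all $c_i\ge2$, then $\Delta$ acts trivially on the $U^1$-invariants, by (T3), Lemma \ref{L:flip} and Prasad's theorem, exactly as in the split case. In both cases, averaging over $K$ acts on each summand either as zero or as averaging over the pro-$\ell$ group $U^1$. So it preserves $\cM$.

This completes the proof of Theorem \ref{T:local}. \qed

\section{The interpolation formulae}\label{S:final}
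Let $\phi\in\cM_S$ be the product of the vectors given by Theorem \ref{T:local}. It is fixed by $K_S$, and $I_S(\phi,\phi)=\vol(K_S)^2L_S(\hf,\Pi)$.

\begin{proof}[Proof of Theorem A]
By \eqref{E:Iunb} and Proposition \ref{P:p},
\[\Bigl(\frac{P(\phi)}{\vol(K_S)}\Bigr)^2=-(\mu\om_1)_\infty(-1)(\mu\om_1)_p(-1)\cdot\frac{L(\hf,\Pi)}{(\sqrt{-1})^{2k_1}\Omega_1^2}\,\cE^{\unb}.\]
The sign equals $-(\mu\om_1)_S(-1)$, which is constant. By Proposition \ref{P:unb}, we may take $\cL^{\unb}$ to be $P(\phi)/\vol(K_S)$ times a square root of this sign.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $\#\Sigma^-$ is odd. By \eqref{E:Ibal} and Proposition \ref{P:p}, for all large $n$,
\[\Bigl(\frac{\Theta_n(\phi)}{\vol(K_S)}\Bigr)^2=\frac{4\,L(\hf,\Pi)}{(\sqrt{-1})^{\mathbf k-1}\Omega_1\Omega_2\Omega_3}\,\cE^{\bal}.\]
Let $\mathbf B\in\cR$ be a limit point of the sequence in Proposition \ref{P:bal}. Then $\cL^{\bal}=\mathbf B/2$ has the required property.

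Suppose that $\#\Sigma^-$ is even. If $\varepsilon(\hf,\Pi_p)=+1$, the global root number is $-1$ and $L(\hf,\Pi)=0$. Otherwise all three $\pi_{i,p}$ are special and $\chi_1\chi_2\up_3\mu_p=|\cdot|^{1/2}$, so that $\cE^{\bal}=0$. We take $\cL^{\bal}=0$.
\end{proof}

The ring $\cR$ is reduced, and each of the two ranges is Zariski dense in it. So the squares of $\cL^{\unb}$ and $\cL^{\bal}$ are unique.

To descend them, choose the extension $\bI'$ to be Galois over $\bI$, with group $\Gamma$. First enlarge $\cO$, and normalize $\bI$ accordingly, so that $\cO$ is integrally closed in $\bI'$. The interpolated values depend only on the restriction of $\uQ$ to $\cR$. So the squares are fixed by $\Gamma^3$. Since $\bI$ and $\bI'$ are free over $\Lambda$, the ring of invariants is $\cR$.

Finally, under the hypotheses of \cite[Theorem A]{Hs}, compare the interpolation formula of that theorem with Theorem A. The square of Hsieh's function is $\prod_{\ell\in\Sigma_{\rm exc}}(1+\ell^{-1})^2$ times $(\cL^{\unb})^2$, up to a unit. This proves Corollary \ref{C:div}.

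\end{document}
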